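\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}_T}
\newcommand{\pa}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}

\title[The Inverse First Passage Time Problem by contraction]
{The Inverse First Passage Time Problem for killed Brownian motion by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Brownian motion is killed at unit rate while it lies below a barrier $b$. The
\textit{inverse first passage time problem} for this process is to choose $b$ so that the
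lifetime has a prescribed survival function $G$. Ettinger, Hening and Wong proved that, for
compatible data, there is a unique continuous barrier, and that the associated constrained
parabolic equation has a unique weak solution, given by a Feynman--Kac formula. We give a
short, self-contained proof of their full theorem.

We take as the unknown the probability $p(t)$ that the \textit{unkilled} process is below the
barrier at time $t$. The problem then becomes an explicit equation $p=\Phi p$, and $\Phi$ is a
contraction on $C([0,T])$ for every $T$. This argument uses neither the Markov property nor
the Gaussian law, so it also yields the barrier for diffusions and for many processes with
jumps.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $(W_t)_{t\geq0}$ be a standard Brownian motion with $W_0=0$, and let $B_t:=B_0+W_t$, where
$B_0$ is independent of $W$ and has density $f$. The classical inverse first passage time
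problem, which goes back to Shiryaev, is to find a curve whose hitting time by $B$ has a given
law. It has been treated by discrete approximation \cite{A80}, as a free boundary problem
\cite{CCCS11} and through optimal stopping \cite{EJ16}. See \cite{KS25} for more general
processes and further references.

Ettinger, Evans and Hening \cite{EEH14}, motivated by credit risk, proposed a version in which
crossing the curve is not immediately fatal. Let $U$ be an exponential random variable of mean
one, independent of $B$. For a Borel function $b:\R_+\to\R$, put
\[
\tau_b:=\inf\left\{t>0:\int_0^t\1_{\{B_s\leq b(s)\}}\,ds>U\right\}.
\]
We fix the killing rate to be one, since Brownian scaling reduces any other rate to this case.
Conditioning on $B$ gives
\begin{equation}\label{e:survival}
\Pr\{\tau_b>t\}=\E\left[\exp\left(-\int_0^t\1_{\{B_s\leq b(s)\}}\,ds\right)\right].
\end{equation}
This leads to a direct problem and an inverse one.
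\begin{itemize}
\item The \textit{First Passage Time Problem for Killed Brownian Motion (FPTK)}: given $b$,
compute $\Pr\{\tau_b>t\}$.
\item The \textit{Inverse First Passage Time Problem for Killed Brownian Motion (IFPTK)}: given
$G$, find $b$ such that $\Pr\{\tau_b>t\}=G(t)$ for all $t\geq0$.
\end{itemize}

In \cite{EEH14} the inverse problem was solved with a smooth function in place of the
indicator. The IFPTK itself was solved by Ettinger, Hening and Wong \cite{EHW20}. They
construct a solution of the system \eqref{e:system} below as the limit of a monotone scheme,
interpret it by means of Glau's Feynman--Kac theorem \cite{G16}, and prove uniqueness by
doubling variables. Klump and Kolb \cite{KK24} later proved existence and uniqueness of the
barrier by elementary probabilistic methods, based on discrete approximation and stochastic
ordering, without treating the differential equation. More recently, Mercer \cite{M26} obtained
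the barrier as the limit of a branching-selection particle system, relying on
\cite{EEH14,EHW20} for the solution of the inverse problem.

The analytic form of the IFPTK is to find a pair $(u,b)$ with
\begin{equation}\label{e:system}
\left\{\begin{aligned}
&\pa_tu=\tfrac12\pa_x^2u-\1_{(-\infty,b(t)]}\,u,\\
&u(0,\cdot)=u_0,\qquad b(0)=b_0,\\
&\textstyle\int_\R u(t,x)\,dx=G(t),
\end{aligned}\right.
\end{equation}
where $u_0=f$. The next two definitions are those of \cite{EHW20}.

\begin{defin}[Compatibility Conditions]\label{d:compatible}
A triple $(G,u_0,b_0)\in C^1(\R_+)\times H^2(\R)\times\R$ is \textit{compatible} if
\begin{enumerate}[(i)]
\item $u_0>0$ on $\R$,
\item $0<-G'(t)<G(t)$ for all $t\geq0$,
\item $G(0)=\int_\R u_0(x)\,dx=1$, and
\item $-G'(0)=\int_{-\infty}^{b_0}u_0(x)\,dx$.
\end{enumerate}
\end{defin}

\begin{defin}[Weak Solutions]\label{d:weak}
For $T>0$ let
\[
\X:=C([0,T];H^1(\R))\cap L^2([0,T];H^2(\R)).
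\]
A pair $(u,b)\in\X\times C([0,T])$ is a \textit{weak solution} of \eqref{e:system} on
$[0,T]\times\R$ if $b(0)=b_0$, if $\int_\R u(t,x)\,dx=G(t)$ for $t\in[0,T]$, and if the identity
\begin{equation}\label{e:weak}
\int_\R u\phi\big|_{t=T}\,dx-\int_\R u_0\phi\big|_{t=0}\,dx
=\int_0^T\!\!\int_\R\Big(u\,\big(\pa_t\phi+\tfrac12\pa_x^2\phi\big)+g\phi\Big)\,dx\,dt
\end{equation}
holds with $g=-\1_{(-\infty,b(t)]}\,u$ for every $\phi\in C_c^\infty([0,T]\times\R)$.
\end{defin}

Our purpose is to give a simple proof of the following result, which is
\cite[Theorem 1.8]{EHW20}.

\begin{theorem}\label{t:main}
Let $(G,u_0,b_0)$ be compatible and let $f:=u_0$. Then the IFPTK has exactly one solution
$b\in C(\R_+)$. For every $T>0$, the system \eqref{e:system} has exactly one weak solution on
$[0,T]\times\R$. Its barrier is the restriction of $b$, and for all $(t,x)\in[0,T]\times\R$,
\begin{equation}\label{e:FK}
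u(t,x)=\E\left[f(x+W_t)\exp\left(-\int_0^t\1_{\{x+W_{t-s}\leq b(s)\}}\,ds\right)\right]>0.
\end{equation}
Moreover, for $t\in[0,T]$,
\begin{equation}\label{e:mass}
G(t)=\int_\R u(t,x)\,dx
=\int_\R\E\left[\exp\left(-\int_0^t\1_{\{x+W_s\leq b(s)\}}\,ds\right)\right]f(x)\,dx.
\end{equation}
\end{theorem}

The idea is to work with $p(t):=\Pr\{B_t\leq b(t)\}$, which determines $b(t)$ because the law of
$B_t$ is known. A path below the barrier at time $t$ is either alive or already dead. Killing
occurs at rate one, so the living paths below the barrier must have probability $-G'(t)$. Hence
\begin{equation}\label{e:idea}
p(t)=-G'(t)+\Pr\{B_t\leq b(t),\ \tau_b\leq t\}.
\end{equation}
Every path is still alive at time $t$ with conditional probability at least $e^{-t}$. A change
in $p(t)$ therefore changes the last term by at most $1-e^{-t}$ times as much, while changes at
earlier times enter only through an integral. So the right-hand side of \eqref{e:idea} is a
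contraction, and Banach's theorem gives existence, uniqueness and continuity at once. The
differential equation is needed only for a known barrier, and then it is linear.

\begin{rema}
Some ingredients come from earlier work. Differentiating the constraint in time is the starting
point in \cite{EEH14,EHW20}. Measuring the distance between two barriers by the mass between
them is the key to the uniqueness proof in \cite{EHW20}, where the mass is that of the unknown
solution $u$. The weighted norm in Section~\ref{s:scheme} is Bielecki's device \cite{B56}, and
Section~\ref{s:linear} is classical, going back to Kac \cite{K49}. What we have not found in the
literature is the use of the unkilled law as a coordinate, and the resulting contraction
\eqref{e:idea}.
\end{rema}

\textbf{Structure of the Paper.} Section~\ref{s:linear} solves the equation for a given
barrier, and with it the FPTK. Section~\ref{s:scheme} defines the map $\Phi$ and shows that it
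is a contraction. In Section~\ref{s:existence} we identify its fixed point with the barrier and
prove Theorem~\ref{t:main}. Section~\ref{s:diffusions}, which is not needed for that theorem,
treats other processes.

\textbf{List of Notation.}
\begin{itemize}
\item $P_th(x):=\E[h(x+W_t)]$ is the heat semigroup. It does not increase the $L^2$ norm, and
for $t>0$ it maps bounded Borel functions to continuous ones.
\item We write $u(t)$ for $u(t,\cdot)$. An element of $H^1(\R)$ is identified with its bounded
continuous representative.
\end{itemize}

\section{Linear Problem}\label{s:linear}

We start with a textbook fact about the heat equation, and include its proof for completeness.

\begin{lemma}\label{l:heat}
Let $u_0\in H^1(\R)$ and $g\in L^2((0,T)\times\R)$. Exactly one $u\in\X$ satisfies
\eqref{e:weak} for all $\phi\in C_c^\infty([0,T]\times\R)$, namely
\begin{equation}\label{e:duhamel}
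u(t)=P_tu_0+\int_0^tP_{t-s}\,g(s)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Define $u$ by \eqref{e:duhamel} and put $a:=\xi^2/2$. The Fourier transform in $x$ is
\[
\hat u(t,\xi)=e^{-at}\hat u_0(\xi)+\int_0^te^{-a(t-s)}\hat g(s,\xi)\,ds.
\]
The Cauchy--Schwarz inequality and Young's convolution inequality in $t$ give, for almost
every $\xi$,
\[
(1+a)\sup_{t\leq T}|\hat u|^2+a^2\int_0^T|\hat u|^2\,dt
\leq C_T\left((1+a)|\hat u_0|^2+\int_0^T|\hat g|^2\,dt\right).
\]
The right-hand side is integrable in $\xi$. Hence $u\in\X$, the continuity in $H^1$ following
by dominated convergence. To get \eqref{e:weak}, multiply $\pa_t\hat u+a\hat u=\hat g$ by the
conjugate of $\hat\phi$, integrate by parts in $t$ and use Plancherel's theorem.

The difference $w$ of two solutions satisfies \eqref{e:weak} with $u_0=0$ and $g=0$. For
$h\in C_c^\infty((0,T)\times\R)$, let $\phi(t):=\int_t^TP_{s-t}h(s)\,ds$. This function is
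smooth, and it decays rapidly in $x$ together with its derivatives, so a cutoff shows that it
may be used in \eqref{e:weak}. Since $\phi(T)=0$ and $\pa_t\phi+\frac12\pa_x^2\phi=-h$, we
obtain $\iint wh\,dx\,dt=0$. Thus $w=0$.
\end{proof}

\begin{prop}[Solution of the FPTK]\label{p:linear}
Let $u_0=f\in H^1(\R)$ be a strictly positive probability density, let $b:[0,T]\to\R$ be Borel,
and let $u$ be the expectation in \eqref{e:FK}. Then $u>0$, and $u$ is the only element of $\X$
that satisfies \eqref{e:weak} with $g=-\1_{(-\infty,b(t)]}\,u$. For every $t\in[0,T]$,
\begin{equation}\label{e:linearmass}
\int_\R u(t,x)\,dx=\Pr\{\tau_b>t\}.
\end{equation}
\end{prop}

\begin{proof}
Write $k(t,x):=\1_{\{x\leq b(t)\}}$. From $e^{-t}P_tf\leq u(t)\leq P_tf$ we see that $u$ is
positive and bounded, and that it lies in $L^2((0,T)\times\R)$.

Fix $(t,x)$ and put $\kappa(s):=k(s,x+W_{t-s})$. Then
\begin{equation}\label{e:kac}
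e^{-\int_0^t\kappa(r)\,dr}=1-\int_0^t\kappa(s)\,e^{-\int_0^s\kappa(r)\,dr}\,ds.
\end{equation}
For fixed $s\leq t$, the process $W'_r:=W_{t-s+r}-W_{t-s}$ is a Brownian motion independent of
$Y:=x+W_{t-s}$. We have $x+W_t=Y+W'_s$, and $\kappa(r)=k(r,Y+W'_{s-r})$ for $r\leq s$.
Conditioning on $Y$ therefore gives
\[
\E\left[f(x+W_t)\,\kappa(s)\,e^{-\int_0^s\kappa(r)\,dr}\right]=\E[k(s,Y)u(s,Y)].
\]
Multiplying \eqref{e:kac} by $f(x+W_t)$ and taking expectations, we find that
\begin{equation}\label{e:mild}
u(t)=P_tf-\int_0^tP_{t-s}\big(k(s)u(s)\big)\,ds
\end{equation}
at every point of $\R$. The right-hand side is continuous in $x$ by dominated convergence. By
Lemma~\ref{l:heat} with $g=-ku$, the function $u$ belongs to $\X$ and satisfies \eqref{e:weak}.

If $v\in\X$ is another solution, then Lemma~\ref{l:heat} with $g=-kv$ shows that $v$ also
satisfies \eqref{e:mild}. Hence
$\|u(t)-v(t)\|_{L^2}\leq\int_0^t\|u(s)-v(s)\|_{L^2}\,ds$, and $u=v$ by Gr\"onwall's inequality.

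Finally, Tonelli's theorem and the substitution $y=x+W_t$ give
\[
\int_\R u(t,x)\,dx
=\int_\R\E\left[\exp\left(-\int_0^tk(s,y+W_{t-s}-W_t)\,ds\right)\right]f(y)\,dy.
\]
Since $(W_{t-s}-W_t)_{0\leq s\leq t}$ is a standard Brownian motion, this is
\eqref{e:survival}.
\end{proof}

\section{Iteration Scheme}\label{s:scheme}

In this section and the next, $(G,u_0,b_0)$ is compatible and $T>0$ is fixed. Put
\[
F_t(x):=\Pr\{B_t\leq x\}=\E[F_0(x-W_t)],\qquad V_t:=F_t(B_t).
\]
Since $f>0$, the function $F_t(x)$ is strictly increasing in $x$, and by dominated convergence
it is continuous in $(t,x)$. So $V$ has continuous paths, and each $V_t$ is uniformly
distributed on $(0,1)$.

For any real-valued $p\in C([0,T])$, define
\[
I^p_t:=\1_{\{V_t\leq p(t)\}},\qquad
Z^p_t:=\exp\left(-\int_0^tI^p_s\,ds\right),\qquad
S_p(t):=\E[Z^p_t].
\]
For each fixed $t$ we have $V_t\neq p(t)$ almost surely, and on this event $s\mapsto I^p_s$ is
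continuous at $t$. By dominated convergence, $\E[I^p_t]$ and $\E[I^p_tZ^p_t]$ are continuous in
$t$. Taking expectations in $Z^p_t=1-\int_0^tI^p_sZ^p_s\,ds$ shows that $S_p\in C^1([0,T])$,
with
\begin{equation}\label{e:Sprime}
S_p(0)=1,\qquad -S_p'(t)=\E[I^p_tZ^p_t].
\end{equation}
Following \eqref{e:idea}, we define $\Phi:C([0,T])\to C([0,T])$ by
\begin{equation}\label{e:Phi}
\Phi p(t):=-G'(t)+\E\big[I^p_t(1-Z^p_t)\big].
\end{equation}
By \eqref{e:Sprime}, this can also be written as
\begin{equation}\label{e:Phi2}
\Phi p(t)=\E[I^p_t]+S_p'(t)-G'(t).
\end{equation}

\begin{prop}[Contraction]\label{p:contraction}
The map $\Phi$ has exactly one fixed point in $C([0,T])$.
\end{prop}

\begin{proof}
Let $p,q\in C([0,T])$. Because $V_t$ is uniform and $y\mapsto e^{-y}$ is $1$-Lipschitz on
$\R_+$,
\[
\E|I^p_t-I^q_t|\leq|p(t)-q(t)|,\qquad
\E|Z^p_t-Z^q_t|\leq\int_0^t|p(s)-q(s)|\,ds.
\]
Also $0\leq1-Z^p_t\leq1-e^{-T}$ and $0\leq I^q_t\leq1$. Therefore
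\begin{align*}
|\Phi p(t)-\Phi q(t)|
&\leq\E\big[|I^p_t-I^q_t|\,(1-Z^p_t)\big]+\E\big[I^q_t\,|Z^p_t-Z^q_t|\big]\\
&\leq(1-e^{-T})\,|p(t)-q(t)|+\int_0^t|p(s)-q(s)|\,ds.
\end{align*}
Take $\gamma:=2e^T$ and give $C([0,T])$ the complete norm
$\|p\|:=\sup_{t\leq T}e^{-\gamma t}|p(t)|$. The last integral is at most
$\gamma^{-1}e^{\gamma t}\|p-q\|$, so
\[
\|\Phi p-\Phi q\|\leq\big(1-\tfrac12e^{-T}\big)\|p-q\|.
\]
Banach's fixed point theorem completes the proof.
\end{proof}

\section{Existence and Uniqueness}\label{s:existence}

It remains to match fixed points of $\Phi$ with barriers, and then to apply
Proposition~\ref{p:linear}.

\subsection{Consistency of the fixed point}

\begin{lemma}\label{l:fixed}
A function $p\in C([0,T])$ is a fixed point of $\Phi$ if and only if $0<p<1$ and $S_p=G$ on
$[0,T]$.
\end{lemma}

\begin{proof}
If $0<p<1$ and $S_p=G$, then \eqref{e:Phi2} gives $\Phi p(t)=\E[I^p_t]=p(t)$.

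Conversely, let $\Phi p=p$. By \eqref{e:Phi} we have $p\geq-G'>0$. Hence
$\E[I^p_t]=\min\{p(t),1\}$, and \eqref{e:Phi2} becomes
\begin{equation}\label{e:defect}
S_p'-G'=(p-1)^+\geq0.
\end{equation}
As $S_p(0)=G(0)$, it follows that $S_p\geq G$. If $p(t)\geq1$ for some $t$, then $I^p_t=1$, and
\eqref{e:Sprime} gives
\[
-S_p'(t)=S_p(t)\geq G(t)>-G'(t),
\]
which contradicts \eqref{e:defect}. So $p<1$ throughout, and \eqref{e:defect} yields $S_p=G$.
\end{proof}

\subsection{The solution to the IFPTK}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The relation $p(t)=F_t(b(t))$ is a bijection between continuous functions $b:[0,T]\to\R$ and
continuous functions $p:[0,T]\to(0,1)$. Indeed, each $F_t$ is an increasing bijection from $\R$
onto $(0,1)$, and continuity of $b$ implies that of $p$. Conversely, if $p$ is continuous, then
for every $x$ the sets
\[
\{t:b(t)<x\}=\{t:p(t)<F_t(x)\},\qquad\{t:b(t)>x\}=\{t:p(t)>F_t(x)\}
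\]
are open in $[0,T]$, so $b$ is continuous. Under this bijection
$I^p_t=\1_{\{B_t\leq b(t)\}}$, and hence $S_p(t)=\Pr\{\tau_b>t\}$ by \eqref{e:survival}.

By Proposition~\ref{p:contraction} and Lemma~\ref{l:fixed}, exactly one $b\in C([0,T])$
satisfies
\begin{equation}\label{e:IFPTK}
\Pr\{\tau_b>t\}=G(t)\quad\mbox{for all }t\in[0,T].
\end{equation}
At $t=0$, equation \eqref{e:Phi} gives $F_0(b(0))=-G'(0)=F_0(b_0)$, so $b(0)=b_0$. By
uniqueness, the barriers for different values of $T$ agree where both are defined. Together
they form the unique solution $b\in C(\R_+)$ of the IFPTK.

By Proposition~\ref{p:linear}, a pair $(u,b)\in\X\times C([0,T])$ is a weak solution of
\eqref{e:system} if and only if $u$ is given by \eqref{e:FK}, $b(0)=b_0$, and $b$ satisfies
\eqref{e:IFPTK}. We have just seen that exactly one $b$ qualifies, so there is exactly one weak
solution. Its positivity is part of Proposition~\ref{p:linear}, and \eqref{e:mass} follows from
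\eqref{e:linearmass} and \eqref{e:survival}.
\end{proof}

\section{Killed Diffusions}\label{s:diffusions}

The construction of the barrier used very little about $B$. We record what it proves in
general.

\begin{theorem}\label{t:general}
Let $(X_t)_{t\geq0}$ be a jointly measurable real-valued process. Assume that, at every $t>0$,
the process is continuous in probability and the distribution function of $X_t$ is continuous
and strictly increasing on $\R$. Let $G\in C^1(\R_+)$ satisfy $G(0)=1$ and $0<-G'<G$. Then
exactly one continuous $b:(0,\infty)\to\R$ satisfies
\[
\E\left[\exp\left(-\int_0^t\1_{\{X_s\leq b(s)\}}\,ds\right)\right]=G(t)
\quad\mbox{for all }t\geq0.
\]
If the assumptions on $X$ also hold at $t=0$, then $b$ extends continuously to $\R_+$.
\end{theorem}

\begin{proof}
Let $J:=(0,T]$, or $J:=[0,T]$ if the assumptions hold at $t=0$. In Section~\ref{s:scheme},
replace $B$ by $X$, and replace $C([0,T])$ by the space of bounded continuous functions on $J$.
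Only the continuity statements need a new justification. We use the following fact: if
$Y_n\to Y$ in probability and $\Pr\{Y=0\}=0$, then $\1_{\{Y_n\leq0\}}\to\1_{\{Y\leq0\}}$ in
$L^1(\Pr)$.

Let $t_n\to t$ in $J$ and $x_n\to x$. Taking $Y_n=X_{t_n}-x_n$ shows that $F_t(x)$ is jointly
continuous on $J\times\R$. Hence $V$ is jointly measurable and continuous in probability on
$J$. Taking $Y_n=V_{t_n}-p(t_n)$, and using $|Z^p_{t_n}-Z^p_t|\leq|t_n-t|$, shows that
$\E[I^p_t]$ and $\E[I^p_tZ^p_t]$ are continuous on $J$. Thus $S_p$ is Lipschitz on $[0,T]$ and
continuously differentiable on $J$, and \eqref{e:Sprime}--\eqref{e:Phi2} hold there.

Proposition~\ref{p:contraction}, Lemma~\ref{l:fixed} and the bijection $p(t)=F_t(b(t))$ now
carry over to $J$ with the same proofs. They give a unique continuous barrier on $J$, and we
let $T\to\infty$.
\end{proof}

Theorem~\ref{t:general} applies to the following processes.
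\begin{itemize}
\item Brownian motion with an arbitrary initial law; for this case see \cite{KK24}.
\item Any non-exploding diffusion $dY_t=\mu(Y_t)\,dt+\sigma(Y_t)\,dW_t$ on $\R$ with continuous
coefficients and $\sigma>0$. Such a diffusion has a strictly positive transition density with
respect to its speed measure \cite[Section 4.11]{IM65}, and that measure has a strictly
positive Lebesgue density. This gives the assertion about the barrier in the conjecture that
closes \cite{EHW20}, under the condition $0<-G'<G$, which is necessary by \eqref{e:Sprime}. We
make no claim about the Sobolev regularity in that conjecture.
\item Any L\'evy process $L$ shifted by an independent starting point with density $f>0$, since
$X_t$ then has the positive density $x\mapsto\E[f(x-L_t)]$. The extension of the killed problem
to discontinuous paths was raised in the introduction of \cite{KS25}.
\item Fractional Brownian motion, which in general is not Markov.
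\end{itemize}

\end{document}
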